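\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\s}{{\bf S}}
\newcommand{\complex}[1]{\mathsf{#1}}
\newcommand{\K}{\complex{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{On the Face Numbers of Embeddable Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the face numbers and the Betti numbers of the $d$-dimensional
simplicial complexes that embed piecewise linearly in the $2d$-sphere. Both
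results follow from a converse to the Kalai--Sarkaria conjecture in this
dimension.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

The face numbers of arbitrary simplicial complexes were determined by Kruskal
and Katona (see \cite[Section II.2]{StanleyBook}). Given positive integers $N$
and $k$, there is a unique expansion
\begin{equation}\label{eq:cascade}
N=\binom{n_k}{k}+\binom{n_{k-1}}{k-1}+\dots+\binom{n_s}{s},
\qquad n_k>\dots>n_s\geq s\geq 1 .
\end{equation}
Put $N^{(k)}:=\sum_i\binom{n_i}{i+1}$.

\begin{theorem}[Kruskal, Katona]\label{thmKK}
Positive integers $f_0,\dots,f_d$ form the $f$-vector of a $d$-dimensional
simplicial complex iff $f_k\leq f_{k-1}^{(k)}$ for $1\leq k\leq d$.
\end{theorem}

Every $d$-complex embeds in $\s^{2d+1}$. By the van Kampen--Flores Theorem,
the $d$-skeleton of the $(2d+2)$-simplex does not embed in $\s^{2d}$. The
question of how embeddability in $\s^{2d}$ restricts the face numbers goes back
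to Gr\"unbaum \cite{Grunbaum}. Our main result answers it completely for
piecewise linear (PL) embeddings. With the expansion (\ref{eq:cascade}), let
$$
\Phi_{k,c}(N):=\sum_{i=s}^{k}\left[\binom{n_i}{i+1}-\binom{n_i-c}{i+1}\right].
$$
Here $\binom ab=0$ whenever $a<b$, also for negative $a$, and we set
$0^{(k)}=\Phi_{k,c}(0)=0$.

\begin{theorem}\label{thmFaces}
Let $d\geq1$. For a vector $f=(f_0,\dots,f_d)$ of positive integers the
following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $f$ is the $f$-vector of a complex that PL embeds in $\s^{2d}$;
\item[\textup{(b)}] $f$ is the $f$-vector of a complex that embeds linearly in $\R^{2d}$;
\item[\textup{(c)}] $f_k\leq f_{k-1}^{(k)}$ for $1\leq k<d$, and
$f_d\leq\Phi_{d,d+2}(f_{d-1})$.
\end{enumerate}
\end{theorem}

For $d=1$ and $f_0\geq3$, condition (c) is Euler's bound $f_1\leq 3f_0-6$.
In general, Adiprasito \cite{Adiprasito} deduced from his Lefschetz theorem the
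Gr\"unbaum--Kalai--Sarkaria inequality $f_d\leq(d+2)f_{d-1}$. A recent
refinement \cite[Theorem D.6.3]{LinksRings} takes the number of vertices into
account; it can be attained only when the $(d-1)$-skeleton is complete. The
bound in (c) is attained for every value of $f_{d-1}$. For example, for a
$2$-complex with $100$ edges both Theorem~\ref{thmKK} and the
Gr\"unbaum--Kalai--Sarkaria inequality allow $400$ triangles, whereas the true
maximum in $\s^4$ is $270$.

The Betti numbers can be prescribed as well. The next theorem is the analogue,
for embeddable complexes, of the extended Euler--Poincar\'e theorem of
Bj\"orner and Kalai \cite{BjornerKalai}.

\begin{theorem}\label{thmBetti}
Let $d\geq1$, let $f_0,\dots,f_d$ be positive integers and let
$\beta_0,\dots,\beta_d$ be nonnegative integers. Put $r_{d+1}:=0$ and
$r_k:=f_k-\beta_k-r_{k+1}$ for $0\leq k\leq d$. There is a $d$-complex with
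face numbers $f_k$ and reduced rational Betti numbers $\beta_k$ that PL embeds
in $\s^{2d}$ iff all $r_k$ are nonnegative, $r_0=1$, and
$$
f_k-r_k\leq r_k^{(k)}\quad(1\leq k<d),\qquad \beta_d\leq\Phi_{d,d+1}(r_d).
$$
In this case the complex can be chosen to embed linearly in $\R^{2d}$.
\end{theorem}

Behind both theorems is \emph{algebraic shifting}, $\K\mapsto\Delta(\K)$.
Kalai and Sarkaria \cite[Conjecture 27]{KalaiShifting} conjectured, in
particular, that the shifting of a complex embeddable in $\s^{2d}$ does not
contain the van Kampen--Flores complex. Nevo and Wagner \cite{NevoWagner}
verified this in a special case, and for PL embeddings and symmetric shifting
it is now known in general (Theorem~\ref{thmLefschetz} below). We show that
there is no further restriction.

\begin{theorem}\label{thmConverse}
Let $d\geq1$ and let $\Sigma$ be a shifted complex of dimension at most $d$
that does not contain the $d$-skeleton of the $(2d+2)$-simplex. Then there is a
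subcomplex $\K$ of the boundary of a cyclic $(2d+1)$-polytope such that
$\Delta(\K)=\Sigma$, both for symmetric shifting over $\R$ and for exterior
shifting over every field.

Consequently, a shifted complex of dimension at most $d$ is the symmetric
shifting of a complex that PL embeds in $\s^{2d}$ iff it does not contain the
$d$-skeleton of the $(2d+2)$-simplex.
\end{theorem}

Usually one cannot take $\K=\Sigma$. For instance, the graph of a
triangulated $2$-sphere with at least six vertices shifts to a graph that
contains $K_{3,3}$. We obtain $\K$ from an explicit ``unshifting'' operation,
which is induced by one bijection on the subsets of the vertex set.

The same operation also handles the next lower dimension, apart from finitely
many values of $f_{d-1}$. Let $\varepsilon_d(N)$ be the number of sets, among
the first $N$ sets of size $d$ in the colexicographic order, whose intersection
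with $\{1,\dots,d+2\}$ is $\{d\}$.

\begin{theorem}\label{thmOdd}
Let $d\geq2$ and let $f_0,\dots,f_d$ be positive integers with
$f_{d-1}\geq\binom{2d+3}{d}$. They form the $f$-vector of a complex that PL
embeds in $\s^{2d-1}$ iff $f_k\leq f_{k-1}^{(k)}$ for $1\leq k<d$ and
$$
f_d\leq\Phi_{d,d}(f_{d-1})+\varepsilon_d(f_{d-1}).
$$
\end{theorem}

The only deep ingredient in these results is the known Lefschetz theorem for
spheres, which is used for necessity. What we add is elementary: the exact form
of the conditions, and their sufficiency. The closest earlier constructions are
those of Billera and Lee \cite{BilleraLee}, Kalai \cite{KalaiMany} and Murai
\cite{Murai}, which concern balls and spheres; we compare them with ours in
Section~\ref{sec:g}. For $d\neq2$, a $d$-complex that embeds topologically in
$\s^{2d}$ also PL embeds there (see \cite{Shapiro} for $d\geq3$), so
Theorems~\ref{thmFaces}--\ref{thmConverse} then hold for topological embeddings
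too. We do not treat topological embeddings for $d=2$, and we fall short of a
characterization in all dimensions:

\begin{problem}\label{probLower}
Which vectors are $f$-vectors of $d$-complexes that PL embed in $\s^D$, for
$D\leq 2d-2$?
\end{problem}

Section~\ref{sec:background} collects the notation and the results that we
quote. The necessity of our conditions is proved in Section~\ref{sec:warmup}.
In Section~\ref{sec:unshift} we define unshifting and prove
Theorem~\ref{thmConverse}, and in Section~\ref{sec:suff} we use it to prove
sufficiency. Section~\ref{sec:g} discusses the connection with the $g$-theorem.

\section{Background}\label{sec:background}

All complexes are finite and simplicial. We write $[n]=\{1,\dots,n\}$ and
$[a,b]=\{a,\dots,b\}$. A complex \emph{on} $[n]$ need not use every element of
$[n]$ as a vertex. The number of $k$-dimensional faces of $\K$ is $f_k(\K)$,
and $\beta_k(\K)=\dim\widetilde H_k(\K;\Q)$. A $k$-set is a set of $k$ positive
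integers.

\paragraph{Shifted families and the colexicographic order.}
For finite sets $A,B$ of positive integers write $A\preceq B$ if, for every
$t\geq0$, the set $A$ has at most as many elements greater than $t$ as $B$ has.
Equivalently, $A$ arises from $B$ by deleting elements and replacing elements
by smaller ones. A complex is \emph{shifted} if it is closed downwards under
$\preceq$. A family of $k$-sets is shifted if it is closed downwards among
$k$-sets. By deleting maximal members one at a time, we see that a shifted
family has shifted subfamilies of every smaller size.

A $k$-set $A$ precedes a $k$-set $B$ in the colexicographic (\emph{colex})
order if the largest element of their symmetric difference lies in $B$. Initial
segments of this order are shifted. The \emph{shadow} $\partial\cR$ of a family
$\cR$ of $k$-sets consists of the $(k-1)$-subsets of its members. We use the
Kruskal--Katona Theorem also in the following form. Among families of a given
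size, the initial segment has the smallest shadow, and this shadow is again an
initial segment. The shadow of the first $M$ sets of size $k+1$ lies within the
first $N$ sets of size $k$ iff $M\leq N^{(k)}$.

\begin{observation}\label{obsRank}
In a shifted complex, the rank of the boundary map on $k$-chains equals the
number of $k$-faces that contain the vertex $1$.
\end{observation}
\begin{proof}
The boundaries of these faces are independent, since $A$ occurs only in the
boundary of $\{1\}\cup A$. If $B$ is a $k$-face avoiding $1$, then all other
facets of the simplex $\{1\}\cup B$ are faces, and the boundary of $B$ is a
combination of their boundaries.
\end{proof}

\paragraph{Algebraic shifting.}
Let $\Delta$ denote either symmetric shifting over $\R$, written $\Delta^s$, or
exterior shifting over some field. For a complex $\K$ on $[n]$, the complex
$\Delta(\K)$ is a shifted complex on $[n]$, and the following hold
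\cite{BjornerKalai,KalaiDiameter,KalaiShifting}:
\begin{enumerate}
\item[(S1)] $\Delta(\K)$ and $\K$ have the same face numbers, and the same
Betti numbers over the field in question.
\item[(S2)] If $\K\subseteq\complex{L}$ then
$\Delta(\K)\subseteq\Delta(\complex{L})$.
\item[(S3)] If $\K$ is Cohen--Macaulay then so is $\Delta(\K)$; in particular,
$\Delta(\K)$ is pure.
\end{enumerate}

\begin{theorem}[Adiprasito \cite{Adiprasito}, Kalai \cite{KalaiDiameter}]
\label{thmLefschetz}
If $\K$ PL embeds in $\s^{2d}$, then $[d+3,2d+3]\notin\Delta^s(\K)$.
If $\K$ PL embeds in $\s^{2d-1}$, then
$\{d+1\}\cup[d+3,2d+2]\notin\Delta^s(\K)$.
\end{theorem}

We recall how this follows from the literature. Take generic linear forms
$y_1,\dots,y_n$ in the face ring $\R[\K]$. List the monomials of degree $k$ in
them lexicographically, with higher powers of $y_1$ first, and select a basis
of $\R[\K]_k$ greedily. By definition, $\{t_1<\dots<t_k\}\in\Delta^s(\K)$ iff
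$y_{t_1+k-1}y_{t_2+k-2}\cdots y_{t_k}$ is selected. A complex that PL embeds in
$\s^D$ is a subcomplex of a PL triangulation of $\s^D$
\cite{AdiprasitoPatakova}, so by (S2) we may assume that $\K$ is a sphere. Then
$A=\R[\K]/(y_1,\dots,y_{D+1})$ has the hard Lefschetz property: multiplication
by $y_{D+2}^{D+1-2i}$ is an isomorphism $A_i\to A_{D+1-i}$ for $2i\leq D+1$
\cite{Adiprasito,PapadakisPetrotou,KaruXiao}. For $D=2d$ this gives
$A_{d+1}=y_{2d+2}A_d$, so $y_{2d+3}^{d+1}$ is not selected. For $D=2d-1$ it
gives $A_{d+1}=y_{2d+1}^2A_{d-1}$, so $y_{2d+1}y_{2d+2}^d$ is not selected.

Note that a shifted complex contains the $d$-skeleton of the $(2d+2)$-simplex
iff it has the face $[d+3,2d+3]$. It does not have this face iff the least
element of each of its $d$-faces is at most $d+2$.

\paragraph{Cyclic polytopes and shellable balls.}
For $n\geq2d+2$, let $\complex{C}_n$ be the boundary complex of the cyclic
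$(2d+1)$-polytope whose vertices are labelled $n,1,2,\dots,n-1$ in their order
along the moment curve. Split a set $F\subseteq[n]$ into maximal blocks that
are consecutive in this order, and call a block \emph{inner} if it contains
neither $n$ nor $n-1$. By Gale's evenness condition, in the form given by
Shephard \cite{Shephard},
\begin{equation}\label{eq:Gale}
F\in\complex{C}_n\quad\Longleftrightarrow\quad
F\text{ has at most }2d+1-|F|\text{ inner blocks of odd size.}
\end{equation}

A pure complex is \emph{vertex decomposable} if it is a simplex, or if it has a
vertex whose link is vertex decomposable and whose deletion is vertex
decomposable of the full dimension. Such a complex is shellable
\cite{ProvanBillera}, hence Cohen--Macaulay over every field. A shellable
complex in which each face of codimension one lies in at most two facets is a
PL ball or a PL sphere \cite{DanarajKlee}. Finally, if $\complex{B}$ is a
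triangulated $(m-1)$-ball with $h$-vector $(h_0,\dots,h_m)$, then
\cite[Section II.7]{StanleyBook}
\begin{equation}\label{eq:interior}
\sum_{F\in\complex{B}\setminus\partial\complex{B}}x^{|F|}(1-x)^{m-|F|}
=\sum_j h_jx^{m-j}.
\end{equation}

\section{Warm-up: Necessity of the Conditions}\label{sec:warmup}

For a family $\cR$ of $k$-sets and $t\geq0$, let $\nu_t(\cR)$ be the number of
members whose least element exceeds $t$. Let $\cR[c]$ be the family of
$(k+1)$-sets $A$ with $\min A\leq c$ and $A\setminus\{\min A\}\in\cR$. Thus
\begin{equation}\label{eq:count}
|\cR[c]|=\nu_1(\cR)+\dots+\nu_c(\cR).
\end{equation}
If $\cR$ is shifted, then $\cR[c]$ is shifted and
$\partial(\cR[c])\subseteq\cR$. The following consequence of the
Kruskal--Katona Theorem is standard in the theory of shifted complexes; compare
\cite{BjornerKalai}.

\begin{lemma}\label{lemColex}
Let $\cR$ be a shifted family of $N$ sets of size $k\geq1$, and let $\cR^*$
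consist of the first $N$ sets of size $k$ in colex order. Then
$\nu_t(\cR)\leq\nu_t(\cR^*)$ for all $t\geq0$, and
$|\cR[c]|\leq|\cR^*[c]|=\Phi_{k,c}(N)$ for all $c\geq1$.
\end{lemma}

\begin{proof}
Consider first $t=1$, and assume $m:=\nu_1(\cR)>0$. Let $\cR_0$ consist of the
$m$ members of $\cR$ that avoid $1$. By shiftedness, $\{1\}\cup A\in\cR$ for
all $A\in\partial\cR_0$. Let $\cM$ consist of the first $m$ subsets of size $k$
of $\{2,3,\dots\}$, and let $X$ be the last of them. By the Kruskal--Katona
Theorem,
$$
N\geq m+|\partial\cR_0|\geq m+|\partial\cM|.
$$
The members of $\cM$ and the sets $\{1\}\cup A$ with $A\in\partial\cM$ are
exactly the $k$-sets up to $X$ in colex order. Hence $X\in\cR^*$, and
$\nu_1(\cR^*)\geq m$.

The family $\cR_0$ is shifted on $\{2,3,\dots\}$, and the members of $\cR^*$
that avoid $1$ form an initial segment there, of size at least $m$. So the
inequality for all $t$ follows by induction.

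In the notation of (\ref{eq:cascade}), the members of $\cR^*$ are the sets
$A\cup\{n_{i+1}+1,\dots,n_k+1\}$, where $s\leq i\leq k$ and $A$ is an
$i$-subset of $[n_i]$. Therefore $\nu_t(\cR^*)=\sum_i\binom{n_i-t}{i}$.
Summing over $1\leq t\leq c$ gives $\Phi_{k,c}(N)$, and (\ref{eq:count})
completes the proof.
\end{proof}

In the rest of this section $\K$ is a $d$-complex with face numbers $f_k$ and
Betti numbers $\beta_k$. We put $\Sigma:=\Delta^s(\K)$ and let $\cR$ be the
family of $d$-sets in $\Sigma$, so that $|\cR|=f_{d-1}$.

\paragraph{Necessity in Theorem~\ref{thmFaces}.}
Let $\K$ PL embed in $\s^{2d}$. By Theorem~\ref{thmLefschetz}, all $d$-faces of
$\Sigma$ belong to $\cR[d+2]$. Lemma~\ref{lemColex} gives
$f_d\leq\Phi_{d,d+2}(f_{d-1})$, and the other inequalities hold by
Theorem~\ref{thmKK}. Thus (a) implies (c).

\paragraph{Necessity in Theorem~\ref{thmBetti}.}
The number $r_k$ is the rank of the boundary map on $k$-chains in the augmented
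chain complex of $\Sigma$. In particular $r_k\geq0$ and $r_0=1$. Let $\cL_k$ be
the family of $k$-sets in the link of $1$. By Observation~\ref{obsRank},
$|\cL_k|=r_k$. There are $f_k-r_k$ faces of dimension $k$ that avoid $1$, and
their shadow lies in $\cL_k$ by shiftedness. Hence $f_k-r_k\leq r_k^{(k)}$.

For $k=d$ there are $\beta_d$ such faces, and their least elements lie in
$[2,d+2]$. After lowering all labels by one, $\cL_d$ is a shifted family and
these faces belong to $\cL_d[d+1]$. By Lemma~\ref{lemColex},
$\beta_d\leq\Phi_{d,d+1}(r_d)$.

\paragraph{Necessity in Theorem~\ref{thmOdd}.}
Let $\K$ PL embed in $\s^{2d-1}$. Write $\nu_t=\nu_t(\cR)$, and let
$a_t=\nu_{t-1}-\nu_t$ be the number of members of $\cR$ with least element $t$.
Define $\nu_t^*$ and $a_t^*$ in the same way for $\cR^*$. By
Theorem~\ref{thmLefschetz}, a $d$-face of $\Sigma$ either has least element at
most $d$, or its two smallest elements are $d+1$ and $d+2$. Hence
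\begin{equation}\label{eq:odd}
f_d\leq\nu_1+\dots+\nu_d+a_{d+2}.
\end{equation}

Let $\gamma(x)$ be the number of sets that avoid $\{1,2\}$ among the first $x$
sets of size $d-1$. Then $0\leq\gamma(x+1)-\gamma(x)\leq1$, and
$\varepsilon_d(f_{d-1})=\gamma(a_d^*)$. The sets $A$ with $\min A>d$ and
$\{d\}\cup A\in\cR$ form a shifted family of size $a_d$ on $\{d+1,d+2,\dots\}$.
This family contains every $A$ with $\min A>d+2$ and $\{d+2\}\cup A\in\cR$. So
$a_{d+2}\leq\gamma(a_d)$, by Lemma~\ref{lemColex}. The same lemma gives
$\nu_d^*-\nu_d\geq0$ and
$a_d\leq\nu_{d-1}^*-\nu_d=a_d^*+(\nu_d^*-\nu_d)$. Therefore
$$
\nu_d+a_{d+2}\leq\nu_d+\gamma(a_d^*)+(\nu_d^*-\nu_d)
=\nu_d^*+\varepsilon_d(f_{d-1}).
$$
Together with $\nu_t\leq\nu_t^*$ for $t<d$, this turns (\ref{eq:odd}) into
$f_d\leq\Phi_{d,d}(f_{d-1})+\varepsilon_d(f_{d-1})$. The lower bound on
$f_{d-1}$ was not needed for this direction.

\section{Unshifting and the Proof of Theorem \ref{thmConverse}}
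\label{sec:unshift}

\paragraph{The bijection.}
Fix $n$. Given $F\subseteq[n]$, we inspect the elements of $[n]$ one at a time,
asking each time whether the element belongs to $F$. We go through
$1,2,\dots,n$ in increasing order, except that whenever an inspected element
$v<n$ belongs to $F$, we \emph{postpone} $v+1$ and continue with $v+2$. When
this pass is over, we inspect the postponed elements in decreasing order,
without postponing any more. The elements receive the \emph{labels}
$n,n-1,\dots,1$ in the order of inspection. Let $w(F)$ be the set of labels of
the elements of $F$.

The element inspected at any step depends only on the earlier answers, and
$w(F)$ records the answers. Hence $w$ is a bijection on the subsets of $[n]$,
and $|w(F)|=|F|$.

Here is an explicit formula. The elements of $F$ found during the first pass
are the \emph{leaders} $v_1<v_2<\cdots$, given by $v_0=-1$ and
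$$
v_j=\min\{v\in F: v\geq v_{j-1}+2\};
$$
we put $v_j=\infty$ if there is no such element. If $v_j<n$, then $v_j+1$ is
postponed and receives the label $j$. Every element of $F$ is a leader or
follows one immediately. Thus
\begin{equation}\label{eq:w}
w(F)=\{n+j-v_j: j\geq1,\ v_j<\infty\}\ \cup\ \{j\geq1: v_j+1\in F\}.
\end{equation}
The labels of the leaders decrease with $j$, and they exceed the labels of all
postponed elements.

For a shifted complex $\Sigma$ on $[n]$, its \emph{unshifting} is
$$
U(\Sigma):=\{F\subseteq[n]: w(F)\in\Sigma\}.
$$
For example, the star with centre $1$ and vertex set $[n]$ unshifts to the path
$1,2,\dots,n$.

\begin{lemma}\label{lemMonotone}
If $F'\subseteq F$ then $w(F')\preceq w(F)$. Hence $U(\Sigma)$ is a simplicial
complex with the same $f$-vector as $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mu_t(F)$ be the number of elements of $w(F)$ greater than $t$. We show
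that for $t\geq0$ and $q\geq1$,
\begin{equation}\label{eq:mu}
\mu_t(F)\geq q\quad\Longleftrightarrow\quad
\begin{cases}
v_q<n+q-t&\text{if }q\leq t,\\
|\{v\in F: v\geq v_t+2\}|\geq q-t&\text{if }q>t.
\end{cases}
\end{equation}

Suppose that $F$ has more than $t$ leaders. Then the labels $1,\dots,t$ go to
$v_1+1,\dots,v_t+1$. So the elements of $F$ with a label greater than $t$ are
$v_1,\dots,v_t$ and those that are at least $v_t+2$. This proves (\ref{eq:mu})
for $q>t$. For $q\leq t$ both sides of (\ref{eq:mu}) hold, since the label of
$v_q$ is $n+q-v_q$.

Suppose that $F$ has at most $t$ leaders. Then all postponed elements have
labels at most $t$, so $\mu_t(F)$ is the number of leaders with a label greater
than $t$. This proves (\ref{eq:mu}) for $q\leq t$. For $q>t$ both sides fail,
because $v_{t+1}=\infty$.

If $F'\subseteq F$, induction on $j$ gives $v_j(F')\geq v_j(F)$. So if the
right-hand side of (\ref{eq:mu}) holds for $F'$, it holds for $F$. Thus
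$\mu_t(F')\leq\mu_t(F)$ for all $t$.
\end{proof}

\begin{lemma}\label{lemVD}
If $\Sigma$ is shifted and pure, then $U(\Sigma)$ is pure and vertex
decomposable.
\end{lemma}

\begin{proof}
We prove a more general statement by induction on $n$. Consider any rule for
inspecting the elements of an $n$-element set in which the next element depends
only on the earlier answers, and define $w$ from it as above. If $\Sigma$ is a
pure shifted complex on $[n]$ and $\K=w^{-1}(\Sigma)$ is a simplicial complex,
then $\K$ is pure and vertex decomposable.

If $[n]\in\Sigma$, then $\K$ is a simplex. Otherwise, let $v$ be the first
element inspected; its label is always $n$. The deletion of $n$ from $\Sigma$
is shifted and pure, of the same dimension as $\Sigma$, because in a facet
containing $n$ we can replace $n$ by a missing element. The deletion of $v$ from
$\K$ is its preimage under the rule that is followed after a negative first
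answer, so it is vertex decomposable. If $v$ is not a vertex of $\K$ we are
done. If it is, its link is the preimage of the link of $n$ in $\Sigma$ under
the rule that is followed after a positive first answer. The link of $n$ is
shifted and pure of dimension $\dim\Sigma-1$, so the link of $v$ is vertex
decomposable of that dimension. Hence $\K$ is pure and vertex decomposable.
\end{proof}

Next we show that shifting undoes unshifting. The statement, and the idea of
deriving it from formal properties alone, are modelled on Murai's work on
generic initial ideals of stretched strongly stable ideals \cite{Murai}.

\begin{proposition}\label{propInverse}
For every shifted complex $\Sigma$ on $[n]$ we have $\Delta(U(\Sigma))=\Sigma$.
\end{proposition}

\begin{proof}
Write $G(\Sigma):=\Delta(U(\Sigma))$. The operation $G$ preserves inclusions
and $f$-vectors. For a nonempty set $T\subseteq[n]$, let
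$$
\Sigma_T:=\{A\subseteq[n]: T\not\preceq A\}
$$
be the largest shifted complex on $[n]$ that does not contain $T$.

\begin{claim}
$G(\Sigma_T)=\Sigma_T$.
\end{claim}

The claim implies the proposition. Indeed, if $T\notin\Sigma$ then
$\Sigma\subseteq\Sigma_T$, so $G(\Sigma)\subseteq\Sigma_T$ and
$T\notin G(\Sigma)$. Thus $G(\Sigma)\subseteq\Sigma$, and these two complexes
have the same $f$-vector.

For the claim it suffices to show that $T\notin G(\Sigma_T)$, since then
$G(\Sigma_T)\subseteq\Sigma_T$ and the $f$-vectors agree. We use induction on
$l:=|T|$. Let $t:=\min T$. If $l=1$, then $\Sigma_T$ has $t-1$ vertices, so the
vertex set of $G(\Sigma_T)$ is $[t-1]$, as required.

Let $l\geq2$ and $T':=T\setminus\{t\}$. An $l$-subset $A$ of $[n]$ lies in
$\Sigma_T$ iff $A\in\Sigma_{T'}$ or $\min A<t$. We show that in both cases
$A\in G(\Sigma_T)$. By counting, $G(\Sigma_T)$ then has no other $l$-sets, and
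in particular it does not contain $T$.

In the first case, induction gives
$A\in\Sigma_{T'}=G(\Sigma_{T'})\subseteq G(\Sigma_T)$.

In the second case $t\geq2$. Put $m:=t+l-2$, so that $l\leq m<n$, and let $\Pi$
consist of the faces of $\Sigma_T$ with at most $m$ elements. All facets of
$\Pi$ have $m$ elements. To see this, let $B\in\Sigma_T$ with $|B|<m$. If $B$
misses an element of $[t-1]$, we may add it, since the relation $T\preceq B$
depends only on the elements of $B$ that are at least $t$. If
$B\supseteq[t-1]$, we may add any element, since the resulting set has at most
$l-1$ elements that are at least $t$.

By Lemma~\ref{lemVD} and (S3), all facets of $G(\Pi)$ have $m$ elements as
well. The complex $\Pi$ contains every $(l-1)$-subset of $[n]$, hence so does
$G(\Pi)$. Choose a facet of $G(\Pi)$ that contains $[n-l+2,n]$. Its $l$-th
largest element is at least $m-l+1=t-1$. Therefore
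$$
A\ \preceq\ \{t-1\}\cup[n-l+2,n]\ \in\ G(\Pi)\ \subseteq\ G(\Sigma_T).
$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConverse}]
Regard $\Sigma$ as a complex on $[n]$ with $n\geq2d+2$, and let
$\K:=U(\Sigma)$. By Proposition~\ref{propInverse}, $\Delta(\K)=\Sigma$.

Suppose that some $F\in\K$ is not a face of $\complex{C}_n$. Since
$|F|\leq d+1$, condition (\ref{eq:Gale}) shows that $F$ consists of $d+1$
elements of $[n-2]$, no two of them consecutive. All of them are leaders, and by
(\ref{eq:w}),
$$
\min w(F)=n+d+1-v_{d+1}\geq d+3.
$$
Hence $[d+3,2d+3]\preceq w(F)\in\Sigma$, contrary to the assumption on
$\Sigma$. So $\K\subseteq\complex{C}_n$. The last assertion of the theorem now
follows from Theorem~\ref{thmLefschetz}.
\end{proof}

Since $d<2d$, the complex $\K$ contains no facet of $\complex{C}_n$. A Schlegel
diagram therefore embeds it linearly in $\R^{2d}$.

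\section{Proofs of Theorems \ref{thmFaces}, \ref{thmBetti} and \ref{thmOdd}}
\label{sec:suff}

By Section~\ref{sec:warmup}, it remains to construct the complexes.

\begin{proof}[Proof of Theorem~\ref{thmFaces}]
Clearly (b) implies (a). Assume (c). For $k<d$ take the first $f_k$ sets of
size $k+1$. They form a shifted complex; let $\cR^*$ be its family of $d$-sets.
By Lemma~\ref{lemColex}, $\cR^*[d+2]$ has a shifted subfamily of size $f_d$.
Adding this subfamily gives a shifted complex with $f$-vector $f$ that does not
contain $[d+3,2d+3]$. Theorem~\ref{thmConverse} and (S1) give (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBetti}]
We modify the construction of \cite{BjornerKalai} in the top dimension. All the
families below consist of subsets of $\{2,3,\dots\}$. For $0\leq k\leq d$ let
$\cL_k$ consist of the first $r_k$ sets of size $k$. For $0\leq k<d$ let
$\cM_{k+1}$ consist of the first $f_k-r_k$ sets of size $k+1$. By
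Lemma~\ref{lemColex}, there are exactly $\Phi_{d,d+1}(r_d)$ sets $A$ of size
$d+1$ with $2\leq\min A\leq d+2$ and $A\setminus\{\min A\}\in\cL_d$. Let
$\cM_{d+1}$ be a family of $\beta_d=f_d-r_d$ of them that is shifted on
$\{2,3,\dots\}$.

The hypotheses give $\partial\cM_{k+1}\subseteq\cL_k$ for $0\leq k\leq d$. Also
$\cL_k\subseteq\cM_k$ for $1\leq k\leq d$, because
$f_{k-1}-r_{k-1}=\beta_{k-1}+r_k$. It follows that the members of the $\cM_k$,
the sets $\{1\}\cup A$ with $A\in\cL_k$, and the empty set form a shifted
complex $\Sigma$. It has $f_k$ faces of dimension $k$, of which $r_k$ contain
$1$. By Observation~\ref{obsRank}, its Betti numbers are
$f_k-r_k-r_{k+1}=\beta_k$. Since $[d+3,2d+3]\notin\Sigma$,
Theorem~\ref{thmConverse} and (S1) finish the proof.
\end{proof}

For Theorem~\ref{thmOdd} we embed the complex in the boundary of a $2d$-ball.

\begin{lemma}\label{lemBall}
Let $d\geq2$, let $\Sigma_0$ be a shifted $(d-1)$-complex, and let $\cR$ be its
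family of $d$-sets. There is a complex $\K$ of dimension at most $d$ that PL
embeds in $\s^{2d-1}$ and satisfies $f_k(\K)=f_k(\Sigma_0)$ for $k<d$ and
$$
f_d(\K)\geq\nu_1(\cR)+\dots+\nu_{d+1}(\cR)-\nu_{d+2}(\cR).
$$
\end{lemma}

\begin{proof}
Let $\Sigma:=\Sigma_0\cup\cR[d+1]$, regarded as a shifted complex on $[n]$ with
$n\geq2d+2$. Let $\Gamma$ be the complex on $[d+2,n]$ whose facets are all
$d$-subsets containing $d+2$, together with the members of $\cR$ whose least
element exceeds $d+2$. Let $\widehat\Sigma$ be the join of $\Gamma$ with the
simplex on $[d+1]$. Then $\widehat\Sigma$ is a pure shifted $2d$-complex that
contains $\Sigma$.

By Lemma~\ref{lemVD}, $\complex{B}:=U(\widehat\Sigma)$ is pure and shellable.
Let $F$ be one of its facets. Only $d$ elements of $w(F)$ exceed $d+1$, so
(\ref{eq:w}) gives $v_{d+1}\geq n$. As $|F|=2d+1$, the set $F$ consists of $n$
and $d$ disjoint pairs of consecutive elements of $[n-1]$. By (\ref{eq:Gale}),
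$F$ is a facet of $\complex{C}_n$. Thus $\complex{B}$ is a shellable
full-dimensional subcomplex of a sphere, and it is a cone. Hence it is a PL
$2d$-ball.

The $h$-vector of $\complex{B}$ is that of $\widehat\Sigma$, which is that of
$\Gamma$ padded with zeros. So $h_j(\complex{B})=0$ for $j>d$. The complex
$\Gamma$ is a cone with $\nu_{d+2}(\cR)$ further facets attached along their
whole boundaries, so
$h_d(\complex{B})=(-1)^{d-1}\widetilde\chi(\Gamma)=\nu_{d+2}(\cR)$. By
(\ref{eq:interior}), $\complex{B}$ has no interior faces of dimension less than
$d$, and exactly $\nu_{d+2}(\cR)$ of dimension $d$. By (\ref{eq:count}), the
complex $\K:=U(\Sigma)\cap\partial\complex{B}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOdd}]
Put $N:=f_{d-1}$. As $d$-faces can be deleted freely, it is enough to attain
the bound on $f_d$. Let $\cR^*$ consist of the first $N$ sets of size $d$. There
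are $\varepsilon_d(N)$ sets $A$ with $\min A>d+2$ and $\{d\}\cup A\in\cR^*$.
For each of them, the three sets
$$
\{d\}\cup A,\qquad\{d+1\}\cup A,\qquad\{d+2\}\cup A
$$
are consecutive in colex order. So all three lie in $\cR^*$, except possibly
for the last such $A$.

If there is no exception, let $\cR:=\cR^*$. Otherwise, add the one or two
missing sets to $\cR^*$, which gives a longer initial segment. Then remove
equally many sets, namely the last ones in colex order among the members whose
least element exceeds $d+2$. There are at least $d+1$ such members, because
$N\geq\binom{2d+3}{d}$. Call the result $\cR$.

The family $\cR$ is shifted, since a set above a removed set in the order
$\preceq$ also has least element greater than $d+2$ and comes later in colex
order. We have $\partial\cR\subseteq\partial\cR^*$, since every $(d-1)$-subset
of an added set is $\preceq A$. All added and removed sets have least element
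greater than $d$. So in both cases $|\cR|=N$,
$$
\nu_t(\cR)=\nu_t(\cR^*)\quad(t\leq d),\qquad
\nu_{d+1}(\cR)-\nu_{d+2}(\cR)=\varepsilon_d(N).
$$
Let $\Sigma_0$ consist of $\cR$ and of the first $f_k$ sets of size $k+1$ for
each $k<d-1$. By the Kruskal--Katona inequalities it is a shifted complex.
Lemma~\ref{lemBall} yields a complex with the prescribed $f_0,\dots,f_{d-1}$
and with at least $\Phi_{d,d}(N)+\varepsilon_d(N)$ faces of dimension $d$.
\end{proof}

\section{Relation to the $g$-theorem}\label{sec:g}

The $g$-theorem has an algebraic half and a constructive half. Necessity of
McMullen's conditions comes from the hard Lefschetz property, established for
polytopes by Stanley \cite{StanleyG} and for spheres in
\cite{Adiprasito,PapadakisPetrotou}. Sufficiency is due to Billera and Lee
\cite{BilleraLee}, who found suitable balls in the boundary of a cyclic
polytope. Kalai \cite{KalaiMany} generalized these to the \emph{squeezed} balls
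and spheres, and Murai \cite{Murai} determined their generic initial ideals.

Kalai \cite{KalaiDiameter} observed that the algebraic half restricts not only
a sphere but all of its subcomplexes. The symmetric shifting of a subcomplex of
a $D$-sphere with $n$ vertices lies in $\Delta(D+1,n)$, the symmetric shifting
of the boundary of the cyclic $(D+1)$-polytope with $n$ vertices.
Theorem~\ref{thmLefschetz} consists of two instances of this inclusion.
Theorem~\ref{thmConverse} is the matching constructive half for $d$-complexes
in $\s^{2d}$.

Pairing a leader with its successor is the device of Billera--Lee and of Kalai,
and the ball in Lemma~\ref{lemBall} is of the squeezed kind. Those
constructions prescribe a set of facets, and so they produce pure complexes.
The bijection $w$ is defined on sets of all sizes and is monotone in the sense
of Lemma~\ref{lemMonotone}. This is what allows us to realize every admissible
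shifted complex, pure or not, with its homology.

\begin{remark}
Problem~\ref{probLower} cannot be solved by the inclusion in $\Delta(D+1,n)$
alone, already for $d=D=2$. The boundary of the tetrahedron on $[4]$, together
with the triangle $\{1,2,5\}$ and its faces, is a shifted subcomplex of
$\Delta(3,5)$ with $f$-vector $(5,8,5)$. No complex in $\s^2$ has this
$f$-vector. Each edge would lie in at most two triangles, so the $15$ incidences
would leave exactly one edge in an odd number of triangles. But these edges form
a cycle modulo $2$, and a single edge does not.
\end{remark}

\end{document}
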